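\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\cov}{cov}

\begin{document}

\title{Cut inequalities and derivations into operator ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Derivations, operator ideals, quasi-Banach spaces, arithmetic mean}
\subjclass{Primary: 46L57, 47L20}

\begin{abstract}
Starting from the study of averaging in operator ideals by Kaftal and Weiss \cite{KW}, this paper solves the derivation problem for quasi-Banach ideals of compact operators and for their analogues over $\mathrm{II}_\infty$ factors. All derivations from $C^*$-subalgebras into such a space are inner if and only if those from copies of $c_0$ are, if and only if the space has the Levi property and satisfies a cut inequality for block matrices. For function spaces with finite upper Boyd index, the latter is equivalent to a scalar max-cut inequality. The Levi property alone, which is the known answer for normed spaces, is shown to suffice for all $r$-convex spaces and not to suffice in general, even for an arithmetic mean closed ideal.
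\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

Many questions about the two-sided ideals of $B(H)$ come down to whether an ideal can absorb an average. Averaging controls singular numbers only up to majorization, so it leads from an ideal to its arithmetic mean closure. Kaftal and Weiss \cite{KW} showed that this loss is real: an ideal contains the main diagonals of all its elements exactly when it is arithmetic mean closed.

A classical use of averaging is the \emph{derivation problem}. Given a derivation $\delta$ from a $C^*$-algebra $A\subset B(H)$ into an ideal $I$, is there an $x\in I$ with $\delta(a)=xa-ax$? Johnson and Parrott \cite{JP} and Popa \cite{P87} proved that there is one when $A$ is a von Neumann algebra and $I$ is the ideal of compact operators. Hoover \cite{Ho} treated arbitrary $C^*$-algebras and the normed Schatten classes, and Kaftal and Weiss \cite{KW85} carried the problem to semifinite algebras. Bader, Gelander and Monod \cite{BGM} settled the case of $L_1$. The normed theory was completed by Huang and Sukochev \cite{HS}. For a symmetric Banach space of $\tau$-compact operators, they proved that all derivations from all $C^*$-subalgebras of all semifinite algebras are inner precisely when the space has the Levi property.

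Many natural ideals are only quasi-normed, and then averages may leave the space. Innerness is still known when the domain is the whole ambient von Neumann algebra \cite{BCL}. For subalgebras, the strongest result we know is the recent one of Gao, Huang, Xu and Zhu \cite{GHXZ}. It covers the Haagerup $L_p$-spaces for all $p>0$, and the real interpolation spaces between symmetric quasi-Banach spaces with lower estimates, among them the Lorentz spaces.

The goal of this paper is to decide the question for \emph{every} symmetric quasi-Banach space of $\tau$-compact operators. The Levi property turns out not to be the answer. There is a second obstruction, combinatorial in nature and invisible in normed spaces. Split the indices of a block matrix into two sets and look at the two off-diagonal corners. The \emph{cut inequality} asks that the distance from the matrix to the block diagonal matrices be at most a constant times the largest corner obtained in this way.

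The paper proceeds as follows. Section \ref{S:2} collects notation and background.

In Section \ref{S:3} we replace averaging by a nonlinear mean of positive operators. It implements a derivation by an operator whose singular numbers are dominated termwise, and not merely majorized (Theorem \ref{T:dom}).

In Section \ref{S:4} we show that two abelian subalgebras detect the distance from a given $\tau$-compact operator to a commutant, at all scales at once (Theorem \ref{T:two}). As a consequence, for any ideal of compact operators larger than the finite rank ideal, the derivation problem for von Neumann algebras reduces to the abelian case (Corollary \ref{C:ab}).

Section \ref{S:5} contains the characterization. Over $B(H)$ or a $\mathrm{II}_\infty$ factor, all derivations are inner if and only if the Levi property and the cut inequality both hold, and it is enough to test the algebra $c_0$ (Theorem \ref{T:main}).

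The cut inequality is automatic in spaces that are $r$-convex for some $r>0$, so the theorem of Huang and Sukochev extends to all of them (Corollary \ref{C:conv}). For function spaces with finite upper Boyd index, the cut inequality is equivalent to the scalar inequality
\begin{equation}\label{e:scalar}
\Big\|\sum_{i\ne j}u_{ij}\Big\|_E\le C\max_{J}\Big\|\sum_{i\in J,\ j\notin J}u_{ij}\Big\|_E
\end{equation}
for finite families of disjointly supported functions (Theorem \ref{T:scalar}).

Finally, we construct an arithmetic mean closed quasi-Banach ideal with the Levi property that receives an outer derivation from $\ell^\infty$ (Theorem \ref{T:ex}).

\section{Background and Notations}\label{S:2}

Throughout, $N$ is a von Neumann algebra with a faithful normal semifinite trace $\tau$, and $\cS$ is the $*$-algebra of $\tau$-measurable operators, which is complete in the measure topology. For $x\in\cS$ put
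\[
d_\lambda(x)=\tau\big(\chi_{(\lambda,\infty)}(|x|)\big),\qquad \mu_t(x)=\inf\{\lambda\ge0\mid d_\lambda(x)\le t\}.
\]
We call $d_0(x)$ the \emph{rank} of $x$. When $N=B(H)$, the function $\mu(x)$ is the sequence of singular numbers, read as a step function.

We use the following facts from \cite{FK}. The inequalities $\mu_t(x)\le\lambda$ and $d_\lambda(x)\le t$ are equivalent. The function $\mu(x)$ is right continuous. Both $d_\lambda$ and $\mu_t$ are lower semicontinuous for convergence in measure, and
\[
d_{\lambda+\lambda'}(x+y)\le d_\lambda(x)+d_{\lambda'}(y),\qquad
d_{\lambda\lambda'}(xy)\le d_\lambda(x)+d_{\lambda'}(y).
\]
In particular, writing $[x,u]=xu-ux$, we have
\begin{equation}\label{e:comm}
\mu_{2t}([x,u])\le 2\mu_t(x)\qquad\text{for every unitary }u.
\end{equation}
The $\tau$-compact operators, those with $d_\lambda(x)<\infty$ for all $\lambda>0$, form a closed ideal $\cS_0$ of $\cS$.

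A \emph{symmetric quasi-Banach space} is a nonzero complete quasi-normed space $E$ of measurable functions on $(0,\infty)$, or of sequences, such that $\mu(y)\le\mu(z)$ and $z\in E$ imply $y\in E$ and $\|y\|_E\le\|z\|_E$. \emph{We always assume that $1\notin E$.} Then
\[
E(N)=\{x\in\cS\mid\mu(x)\in E\},\qquad \|x\|_E=\|\mu(x)\|_E,
\]
is a quasi-Banach $N$-bimodule \cite{Su}, contained in $\cS_0$ and continuously embedded in $\cS$. Sequence spaces are used only with $N=B(H)$, where they give the quasi-Banach ideals of compact operators.

The dilations $D_sy(t)=y(t/s)$ are bounded on $E$; for sequences we need only the ampliations. By the Aoki--Rolewicz theorem, a series whose terms decrease geometrically in quasi-norm converges, with the corresponding bound. This has two consequences. First, $E$ contains a strictly positive nonincreasing function, which we denote by $\varphi$. Second, every positive contraction in an abelian von Neumann algebra $\cA\subset N$ has the form $\sum_k2^{-k}p_k$ with projections $p_k\in\cA$, so
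\begin{equation}\label{e:binary}
\|[x,a]\|_E\le C\|a\|\sup\{\|[x,p]\|_E\mid p\in\cA\text{ a projection}\}\qquad(a\in\cA).
\end{equation}

\begin{definition}
We say that $E$
\begin{itemize}
\item has the \emph{Levi property} if the pointwise supremum of every increasing, quasi-norm bounded sequence of positive elements of $E$ belongs to $E$;
\item is \emph{$r$-convex} if $\|(\sum|y_i|^r)^{1/r}\|_E\le C(\sum\|y_i\|_E^r)^{1/r}$ for all finite families;
\item has \emph{finite upper Boyd index} if it is a function space and $\|D_s\|\to0$ as $s\to0$.
\end{itemize}
\end{definition}

Since $1\notin E$, the Levi property forces $\|\chi_{(0,n)}\|_E\to\infty$. In that case the functions $\mu(x)$, for $x$ in a bounded subset of $E(N)$, lie below a single finite function that tends to $0$ at infinity.

\begin{definition}\label{D:cut}
$E(N)$ satisfies the \emph{cut inequality} if there is a constant $C$ with the following property. For every finite-dimensional abelian $C^*$-algebra $\cA\subset N$ and every $x\in E(N)$ there is a $z\in E(N)$ such that $x-z$ commutes with $\cA$ and
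\[
\|z\|_E\le C\max\{\|[x,p]\|_E\mid p\in\cA\text{ a projection}\}.
\]
\end{definition}

Nothing changes if the unit of $N$ is adjoined to $\cA$. In a normed space one can take for $z$ the average of $x-gxg$ over the symmetries (selfadjoint unitaries) $g\in\cA$, which is $x$ minus its block diagonal.

Ringrose's proof of automatic continuity \cite{Ri} does not need local convexity. We repeat it for the reader's convenience.

\begin{lemma}\label{L:ring}
Every derivation $\delta$ from a $C^*$-algebra $A\subset N$ into $E(N)$ is bounded.
\end{lemma}
\begin{proof}
Let $\mathcal J$ be the set of $a\in A$ for which $b\mapsto\delta(ab)$ is bounded or, equivalently, $b\mapsto a\delta(b)$ is bounded. The two descriptions show that $\mathcal J$ is a two-sided ideal, and it is closed by the uniform boundedness principle. A null sequence in $\mathcal J$ factors as $bc_n$ with $b\in\mathcal J$ and $c_n\to0$, so $\delta$ is continuous on $\mathcal J$.

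Suppose that $A/\mathcal J$ is infinite-dimensional. Then functional calculus provides pairwise orthogonal positive contractions $b_j\in A$ with $b_j^2\notin\mathcal J$. Choose $c_j$ with $\|c_j\|\le2^{-j}$ and $\|\delta(b_j^2c_j)\|_E\ge j(1+\|\delta(b_j)\|_E)$. For $c=\sum b_jc_j$ we have $\delta(b_j^2c_j)=\delta(b_j)c+b_j\delta(c)$, which is impossible for large $j$. Thus $\mathcal J$ has finite codimension and $\delta$ is bounded.
\end{proof}

Finally, an ideal of $B(H)$ is \emph{arithmetic mean closed} (am-closed) if it contains every compact operator whose singular numbers are majorized by those of one of its elements; see \cite{KW}.

\section{Balanced operators}\label{S:3}

The aim of this section is to implement a derivation without taking a linear average. For positive invertible $A,B\in\cS$ put
\[
R(A,B)=B^{1/2}(A+B)^{-1}B^{1/2}=(1+B^{-1/2}AB^{-1/2})^{-1}.
\]
This is a positive contraction, decreasing in $A$. For invertible $z\in\cS$ we have
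\begin{equation}\label{e:sym}
R(A^{-1},B^{-1})=1-R(A,B),\qquad R(zAz^*,zBz^*)=wR(A,B)w^*,
\end{equation}
where $w=(zBz^*)^{-1/2}zB^{1/2}$ is a unitary that does not depend on $A$. Let $\cP$ be the set of positive invertible $B\in\cS$ with $B-1\in\cS_0$.

\begin{definition}
Let $(A_\gamma)_{\gamma\in\Gamma}$ be a family in $\cP$ and let $m$ be a mean on $\Gamma$, that is, a state of $\ell^\infty(\Gamma)$. An operator $B\in\cP$ is \emph{$\varepsilon$-balanced} for $m$ if, for every projection $q$ of finite trace,
\[
\Big|\int\tau\big(q\,(R(A_\gamma,B)-\tfrac12)\big)\,dm(\gamma)\Big|\le\varepsilon(1+\tau(q)).
\]
\end{definition}

For matrices, $\int R(A_\gamma,B)\,dm=\frac12$ is the known equation of the barycenter for Stein's log-determinant divergence \cite{CM,Sra}. By (\ref{e:sym}), being balanced is preserved when the family and $B$ are inverted together or undergo the same congruence.

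\begin{lemma}\label{L:comp}
Let $A,C\in\cP$, $\lambda>1$ and $p=\chi_{(\lambda,\infty)}(C)$. Then $\tau(pR(A,C))\ge\tau(pR(A,\lambda))$.
\end{lemma}
\begin{proof}
Note that $\tau(p)<\infty$. Put $C_1=Cp$ and
\[
X=pAp-pAp^\perp(p^\perp Ap^\perp+\lambda p^\perp)^{-1}p^\perp Ap .
\]
Then $X\ge0$, being a Schur complement of $A+\lambda p^\perp$. Since $C\le C_1+\lambda p^\perp$, we have, with inverses on the right taken in $p\cS p$,
\[
p(A+C)^{-1}p\ge p(A+C_1+\lambda p^\perp)^{-1}p=(X+C_1)^{-1},\qquad p(A+\lambda)^{-1}p=(X+\lambda p)^{-1}.
\]
It remains to observe that
\[
\tau\big(C_1^{1/2}(X+C_1)^{-1}C_1^{1/2}\big)=\tau(p)-\tau\big(X^{1/2}(X+C_1)^{-1}X^{1/2}\big)
\]
is increasing in $C_1$, and that $C_1\ge\lambda p$.
\end{proof}

From now on, $\Gamma$ is a group of invertible elements of $\cS$, $A_\gamma=\gamma\gamma^*$ and $\omega(K)=\sup_\gamma d_K(A_\gamma)$. We assume that
\begin{equation}\label{e:tight}
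\omega(K)<\infty\quad\text{for all }K>1,\qquad \lim_{K\to\infty}\omega(K)=0.
\end{equation}
Because $\Gamma$ is a group, $d_K(A_\gamma^{-1})\le\omega(K)$ as well. Hence $A_\gamma\in\cP$, and $B\mapsto\gamma B\gamma^*$ preserves $\cP$.

\begin{lemma}\label{L:conv}
Fix a mean $m$. If $B_n$ is $\varepsilon_n$-balanced for $m$ and $\varepsilon_n\to0$, then $B_n$ converges in measure to a positive invertible $B_\infty\in\cS$. The limit does not depend on the sequence, and $d_{3K}(B_\infty^{\pm1})\le3\omega(K)$ for all $K>1$.
\end{lemma}
\begin{proof}
Let $B$ be $\varepsilon$-balanced with $\varepsilon<\frac14$, and let $p=\chi_{(3K,\infty)}(B)$. Since $R(A_\gamma,3K)\ge\frac34\chi_{[0,K]}(A_\gamma)$, Lemma \ref{L:comp} gives
\[
\tfrac34(\tau(p)-\omega(K))-\tfrac12\tau(p)\le\varepsilon(1+\tau(p)).
\]
The same argument applies to the inverses, so
\begin{equation}\label{e:apriori}
d_{3K}(B^{\pm1})\le\frac{3\omega(K)+4\varepsilon}{1-4\varepsilon}.
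\end{equation}

Let $B'$ be $\varepsilon$-balanced too. Put $C=B^{-1/2}B'B^{-1/2}$ and $\tilde A_\gamma=B^{-1/2}A_\gamma B^{-1/2}$. Both $1$ and $C$ are $\varepsilon$-balanced for the family $(\tilde A_\gamma)$. Moreover $d_{3K^2}(\tilde A_\gamma^{\pm1})\le s$, where $s$ is $\omega(K)$ plus the right side of (\ref{e:apriori}). Fix $\lambda>1$. For some $c>0$ depending only on $\lambda$ and $K$,
\[
R(\tilde A_\gamma,\lambda)-R(\tilde A_\gamma,1)=\frac{(\lambda-1)\tilde A_\gamma}{(\tilde A_\gamma+\lambda)(\tilde A_\gamma+1)}\ge c\,\chi_{[1/(3K^2),\,3K^2]}(\tilde A_\gamma).
\]
Testing against $\chi_{(\lambda,\infty)}(C)$ and using Lemma \ref{L:comp}, we obtain
\[
c\,(d_\lambda(C)-2s)\le2\varepsilon(1+d_\lambda(C)).
\]
Let first $\varepsilon\to0$ and then $K\to\infty$. This shows that $d_\lambda(C)\to0$ as $\varepsilon\to0$, uniformly in $B$ and $B'$. The same holds for $C^{-1}$, so $C^{\pm1}\to1$ in measure.

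Now $(B')^{\pm1}-B^{\pm1}=B^{\pm1/2}(C^{\pm1}-1)B^{\pm1/2}$ tends to $0$ in measure by (\ref{e:apriori}). Therefore $B_n$ and $B_n^{-1}$ are Cauchy sequences, and their limits are independent of the choices. The last assertion follows from (\ref{e:apriori}) by lower semicontinuity.
\end{proof}

The group acts on means by $\int F\,d(\gamma m)=\int F(\gamma\gamma')\,dm(\gamma')$. By (\ref{e:sym}), $B$ is $\varepsilon$-balanced for $m$ if and only if $\gamma B\gamma^*$ is $\varepsilon$-balanced for $\gamma m$. Use Zorn's lemma to choose a minimal nonempty weak$^*$ compact convex invariant set $Q$ of means. The use of minimality below is modelled on the geometric proof of the Ryll-Nardzewski theorem \cite{NA}.

\begin{lemma}\label{L:exist}
For all $m\in Q$, $h\in\Gamma$ and $\varepsilon>0$, some $B\in\cP$ is $\varepsilon$-balanced for both $m$ and $hm$.
\end{lemma}
\begin{proof}
We first truncate the family. Let $k=1+\varepsilon/4$, and choose $K>k$ with $\omega(K)\le\varepsilon/4$. Obtain $A''_\gamma$ from $A_\gamma$ by changing the spectral values outside $[1/K,K]$ to $1$. Obtain $A'_\gamma$ by also changing those in $[1/k,k]$ to $1$.

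For $B\in\cP$, the difference $R(A_\gamma,B)-R(A_\gamma'',B)$ is a contraction of rank at most $2\omega(K)$. Also $k^{-1}A'_\gamma\le A''_\gamma\le kA'_\gamma$, so $\|R(A''_\gamma,B)-R(A'_\gamma,B)\|\le\varepsilon/4$. Consequently $B$ is $\varepsilon$-balanced for a mean $m'$ as soon as the weak$^*$ integral
\[
V=V(m',B)=\int\big(R(A'_\gamma,B)-\tfrac12\big)\,dm'(\gamma)
\]
satisfies $\|V\|_2\le\varepsilon/2$.

Let $\cP_1$ consist of the positive invertible elements $B$ of $N$ with $B-1\in L_1(N)$, and put $\ell(B)=\tau(\log B)$. For $X,Y\in\cP_1$ we have the determinant identity $\ell(Y^{1/2}XY^{1/2})=\ell(X)+\ell(Y)$. Indeed, along the path $X_s=Y^{s/2}XY^{s/2}$ the derivative of $\ell(X_s)$ is $\tau(X_s^{-1}X_s')=\ell(Y)$. It follows that the divergence
\[
\Delta(A,B)=\ell\Big(\frac{A+B}2\Big)-\frac12\ell(A)-\frac12\ell(B)
\]
is invariant under congruence by elements of $\cP_1$. It is nonnegative, as one sees by reducing to $B=1$.

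The operators $A'_\gamma$ lie between $1/K$ and $K$, and $A_\gamma'-1$ has rank at most $2\omega(k)$. So we may define
\[
F_{m'}(B)=\int\Delta(A'_\gamma,B)\,dm'(\gamma),\qquad v(m')=\inf_{B\in\cP_1}F_{m'}(B).
\]
The function $v$ is finite, nonnegative, concave and upper semicontinuous. We claim that
\begin{equation}\label{e:grad}
\|V(m',B)\|_2^2\le2\big(F_{m'}(B)-v(m')\big)\qquad(B\in\cP_1).
\end{equation}
The operators $R_\gamma=R(A'_\gamma,B)$ have $R_\gamma-\frac12$ bounded in $L_1(N)$. Thus $V\in L_1(N)$, and $\|V\|\le\frac12$, so $B'=B^{1/2}(1-V)B^{1/2}$ belongs to $\cP_1$. By the determinant identity,
\begin{align*}
\Delta(A'_\gamma,B')-\Delta(A'_\gamma,B)&=\ell\big(1-R_\gamma^{1/2}VR_\gamma^{1/2}\big)-\tfrac12\ell(1-V)\\
&\le-\tau(R_\gamma V)-\tfrac12\ell(1-V).
\end{align*}
Integrate this, and use $-s-\log(1-s)\le s^2$ for $|s|\le\frac12$. The result is
\[
F_{m'}(B')-F_{m'}(B)\le-\tau(V^2)-\tfrac12\tau\big(V+\log(1-V)\big)\le-\tfrac12\tau(V^2),
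\]
which proves (\ref{e:grad}).

Let $v_0=\inf_Qv$ and $\bar m=(m+hm)/2$. By minimality, $Q$ is the closed convex hull of $\Gamma\bar m$. The sets $\{v\ge a\}$ are closed and convex, so $\inf_\gamma v(\gamma\bar m)=v_0$. Choose $\gamma\in\Gamma$ and $B\in\cP_1$ with $F_{\gamma\bar m}(B)<v_0+\varepsilon^2/16$. The numbers $F_{\gamma m}(B)$ and $F_{\gamma hm}(B)$ are at least $v_0$, and their average is $F_{\gamma\bar m}(B)$. Hence both are less than $v_0+\varepsilon^2/8$. By (\ref{e:grad}), $B$ is $\varepsilon$-balanced for $\gamma m$ and for $\gamma hm$. Then $\gamma^{-1}B(\gamma^{-1})^*$ has the required property.
\end{proof}

\begin{proposition}\label{P:inv}
Under assumption (\ref{e:tight}) there is a positive invertible $B\in\cS$ such that $\gamma B\gamma^*=B$ for all $\gamma\in\Gamma$ and $d_{3K}(B^{\pm1})\le3\omega(K)$ for all $K>1$.
\end{proposition}
\begin{proof}
Fix $m\in Q$. Given $h\in\Gamma$, choose $B_n$ to be $\frac1n$-balanced for $m$ and for $hm$. Then $B_n$ and $h^{-1}B_n(h^{-1})^*$ are both $\frac1n$-balanced for $m$. By Lemma \ref{L:conv} they have the same limit, and this limit does not depend on $h$.
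\end{proof}

\begin{theorem}\label{T:dom}
Let $G$ be a group of unitaries in $N$, and let $\delta:G\to\cS$ satisfy $\delta(uv)=\delta(u)v+u\delta(v)$. Suppose that $\mu(\delta(u))\le f$ for all $u\in G$, where $f:(0,\infty)\to(0,\infty)$ is nonincreasing and tends to $0$. Then there is an $x\in\cS_0$ such that $\delta(u)=[x,u]$ for all $u\in G$ and
\[
\mu_{108t}(x)\le1440f(t)\qquad(t>0).
\]
\end{theorem}
\begin{proof}
Let $\rho(\lambda)$ be the measure of $\{f>\lambda\}$. It is finite, it tends to $0$ as $\lambda\to\infty$ and to $\infty$ as $\lambda\to0$, and $d_\lambda(\delta(u))\le\rho(\lambda)$.

We first work at a single scale $\lambda>0$. The matrices
\[
\pi(u)=\begin{pmatrix}u&0\\ \delta(u)/\lambda&u\end{pmatrix}\qquad(u\in G)
\]
form a group of measurable operators over $M_2(N)$, with the trace $\tau\otimes\mathrm{Tr}$. For this group $\omega((1+s)^2)\le\rho(s\lambda)$ for $s>0$, so (\ref{e:tight}) holds. Let $B$ be given by Proposition \ref{P:inv}, and let $a$ and $b$ be its $(1,1)$ and $(2,1)$ entries. Then $d_{12}(B^{\pm1})\le3\rho(\lambda)$.

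By the minimax principle, $a$ is invertible in $\cS$ and $d_L(a^{-1})\le d_L(B^{-1})$ for all $L$. Also $d_L(b)\le d_L(B)$. The identity $\pi(u)B\pi(u)^*=B$ shows that $a$ commutes with $u$ and that $\delta(u)a=\lambda[b,u]$. Thus $\lambda ba^{-1}$ implements $\delta$, and
\begin{equation}\label{e:single}
d_{144\lambda}(\lambda ba^{-1})\le6\rho(\lambda).
\end{equation}

Next we splice the scales together, as in the fundamental lemma of interpolation theory \cite[Lemma 3.3.2]{BL}. For $j\in\mathbb Z$ let $\rho_j=\rho(2^{-j})$, and let $x_j$ be the operator just constructed for $\lambda=2^{-j}$. Divide $[0,\infty)$ into the classes $\{0\}$ and $(2^{i-1},2^i]$, $i\in\mathbb Z$. Let $Z$ be the set of $j$ for which $\rho_j$ and $\rho_{j+1}$ lie in different classes. Then $Z$ is unbounded above, and $\sum_{l\in Z,\,l\le k}\rho_l\le4\rho_k$ for $k\in Z$.

For $l\in Z$ with successor $l'\in Z$, the operator $y_l=x_{l'}-x_l$ commutes with $G$, and $d_{288\cdot2^{-l}}(y_l)\le12\rho_{l'}$ by (\ref{e:single}). Cutting the spectrum of $|y_l|$, write $y_l=y_l'+y_l''$, where both terms commute with $G$, $\|y'_l\|\le288\cdot2^{-l}$, and $y''_l$ has rank at most $12\rho_{l'}$. For $k\in Z$ put
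\[
x=x_k+\sum_{l\in Z,\ l\ge k}y'_l-\sum_{l\in Z,\ l<k}y''_l .
\]
The first series converges in norm and the second in measure. The operator $x$ does not depend on $k$, it implements $\delta$, and $d_{720\cdot2^{-k}}(x)\le54\rho_k$.

Given $\lambda>0$, take $j$ with $\lambda\le2^{-j}<2\lambda$, and let $k$ be the least element of $Z$ with $k\ge j$. Then $\rho_k\le2\rho_j\le2\rho(\lambda)$, so $d_{1440\lambda}(x)\le108\rho(\lambda)$. It remains to note that $\rho(f(t))\le t$.
\end{proof}

\section{Reduction to abelian subalgebras}\label{S:4}

The next lemma adapts Popa's construction of irreducible hyperfinite subfactors \cite{P81}. In this section, subalgebras contain the unit of $N$.

\begin{lemma}\label{L:W}
Assume that $L_2(N)$ is separable, and let $M\subset N$ be a von Neumann subalgebra. There are an abelian von Neumann algebra $A_1\subset M$ and an abelian group $W$ of unitaries of $M$ normalizing $A_1$, such that every element of $\cS_0$ that commutes with $A_1$ and $W$ commutes with $M$.
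\end{lemma}
\begin{proof}
By spectral truncation it is enough to consider elements of $L_2(N)$. By including in $A_1$ the central projection of the type I part of $M$, we may treat that part and its complement separately.

The type I part is $\bigoplus_nZ_n\bar\otimes B(\ell^2(G_n))$, where $Z_n$ is abelian and $G_n$ is the cyclic group of order $n\le\infty$. Take $A_1=\bigoplus_nZ_n\bar\otimes\ell^\infty(G_n)$, and let $W$ consist of the direct sums of translations. Together they generate this part.

Now let $M$ have no type I summand. We construct commuting unital copies $Q_1,Q_2,\dots$ of $M_2(\mathbb C)$ in $M$ such that every vector commuting with all of them commutes with $M$. Then we can let $A_1$ be generated by their diagonals and $W$ by their flips.

Let $P_k$ be the orthogonal projection of $L_2(N)$ onto the vectors commuting with $Q_1,\dots,Q_k$. Let $\eta$ be orthogonal to the vectors commuting with $M$. It suffices to show that, given $Q_1,\dots,Q_k$, we can choose $Q_{k+1}$ so that
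\begin{equation}\label{e:decay}
\|P_{k+1}\eta\|_2^2\le\tfrac{63}{64}\|P_k\eta\|_2^2 .
\end{equation}
Indeed, we can then run through a dense sequence of such vectors $\eta$, visiting each infinitely often.

Put $\eta'=P_k\eta$, and let $L$ be the relative commutant of $Q_1,\dots,Q_k$ in $M$. It has no type I summand. The element of least norm in the closed convex hull of $\{u\eta'u^*\mid u\in L\text{ unitary}\}$ commutes with $L$ and with $Q_1,\dots,Q_k$, hence with $M$. It is also orthogonal to all vectors commuting with $M$, so it is $0$. Therefore $\|[\eta',u]\|_2\ge\|\eta'\|_2$ for some unitary $u\in L$. The real and imaginary parts of $u$ are infinite convex combinations of symmetries, so $\|[\eta',s]\|_2\ge\frac12\|\eta'\|_2$ for some symmetry $s\in L$.

Halving the two spectral projections of $s$, write $s=(p_1+p_2)-(q_1+q_2)$ with $p_1\sim p_2$ and $q_1\sim q_2$ in $L$. Then $s$ is the product of the symmetries $(p_1-p_2)\pm(q_1-q_2)$, and each of these lies in a unital copy of $M_2(\mathbb C)$ in $L$. One of them, say $s'$, satisfies $\|[\eta',s']\|_2\ge\frac14\|\eta'\|_2$. Let $Q_{k+1}$ be a copy containing $s'$. Then $\|P_{k+1}\eta\|_2\le\|(\eta'+s'\eta's')/2\|_2$, and (\ref{e:decay}) follows from the parallelogram law.
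\end{proof}

For a fixed $x\in\cS_0$ and a von Neumann subalgebra $M\subset N$, define the \emph{envelope}
\[
f_M(t)=\sup\{\mu_t([x,u])\mid u\in M\text{ unitary}\}.
\]
It is nonincreasing and right continuous. By (\ref{e:comm}) it is finite and tends to $0$.

\begin{theorem}\label{T:two}
For every $x\in\cS_0$ and every von Neumann subalgebra $M\subset N$ there are abelian von Neumann algebras $A_1,A_2\subset M$ such that
\[
f_M(432t)\le2880\big(f_{A_1}(t)+f_{A_2}(t)\big)\qquad(t>0).
\]
\end{theorem}
\begin{proof}
We first arrange that $L_2(N)$ is separable. Countably many unitaries determine $f_M$ at the rational points, and hence everywhere, so we may assume that $M$ is countably generated. Let $N_0$ be generated by $M$ and the spectral projections of $\operatorname{Re}x$ and $\operatorname{Im}x$. Let $e$ be the central support in $N_0$ of those spectral projections that correspond to the sets $\{|s|>1/n\}$. Then $x=xe$, the trace is semifinite on $N_0e$, and $L_2(N_0e)$ is separable. The algebra $Me$ is isomorphic to a direct summand of $M$, so we may replace $N$ and $M$ by $N_0e$ and $Me$.

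Take $A_1$ and $W$ from Lemma \ref{L:W}, and let $A_2=W''$. The products $uw$, with $u\in A_1$ unitary and $w\in W$, form a group $G$. For $g\in G$ we have $\mu_{2t}([x,g])\le f_{A_1}(t)+f_{A_2}(t)$. Given $\varepsilon>0$, add $\varepsilon\exp(-t)$ to this bound and apply Theorem \ref{T:dom}. We obtain $z\in\cS_0$ such that $x-z$ commutes with $G$ and
\[
\mu_{216t}(z)\le1440\big(f_{A_1}(t)+f_{A_2}(t)+\varepsilon\big).
\]
By Lemma \ref{L:W}, $x-z$ commutes with $M$. Hence $f_M(432t)\le2\mu_{216t}(z)$ by (\ref{e:comm}).
\end{proof}

The first consequence needs no quasi-norm.

\begin{corollary}\label{C:ab}
Let $I$ be an ideal of compact operators that properly contains the finite rank ideal. If all derivations from abelian von Neumann algebras on $H$ into $I$ are inner, then so are all derivations from von Neumann algebras on $H$ into $I$.
\end{corollary}
\begin{proof}
By \cite{JP,P87}, a derivation from a von Neumann algebra $M\subset B(H)$ into the compact operators is implemented by a compact operator $x$. If the derivation takes values in $I$, then its restrictions to the algebras $A_1,A_2$ of Theorem \ref{T:two} are implemented in $I$. By (\ref{e:comm}), $f_{A_1}$ and $f_{A_2}$ are singular number sequences of elements of $I$, and therefore so is $f_M$. Add a strictly positive such sequence to $f_M$ and apply Theorem \ref{T:dom}.
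\end{proof}

\section{Characterization of spaces with inner derivations}\label{S:5}

\begin{theorem}\label{T:main}
Let $N=B(H)$, with $H$ infinite-dimensional, and let $E$ be a symmetric quasi-Banach sequence space; or let $N$ be a $\mathrm{II}_\infty$ factor and $E$ a symmetric quasi-Banach function space. Then the following conditions are equivalent.
\begin{itemize}
\item[(i)] Every derivation from a $C^*$-subalgebra of $N$ into $E(N)$ is inner.
\item[(ii)] Every derivation from a $C^*$-subalgebra of $N$ isomorphic to $c_0$ into $E(N)$ is inner.
\item[(iii)] $E$ has the Levi property and $E(N)$ satisfies the cut inequality.
\end{itemize}
For function spaces, (iii) implies (i) for every semifinite $N$.
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (ii) is immediate.

(ii) $\Rightarrow$ (iii). The necessity of the Levi property was found in \cite{HS} for normed spaces, and we give a direct argument. Let $\Omega$ be the measure space underlying $E$. Suppose that $0\le y_n\uparrow y$, that $\sup\|y_n\|_E<\infty$, and that $y\notin E$. Then $y$ is finite almost everywhere. The sets $\Omega_n=\{y_n\ge y/2>0\}$ increase to $\{y>0\}$, and the functions $y\chi_{\Omega_n}$ are bounded in $E$. The functions $\chi_{\Omega_n}$ generate a copy of $c_0$ in $L_\infty(\Omega)$, and completeness gives $ay\in E$ for every $a$ in this copy.

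Embed $L_\infty(\Omega)\otimes M_2(\mathbb C)$ in $N$, preserving the trace. Then $a\otimes e_{11}\mapsto ay\otimes e_{12}$ is a derivation into $E(N)$. If $z$ implements it, then $y\chi_{\Omega_n}\otimes e_{12}$ is, up to sign, a corner of $z$ for every $n$. Thus $\mu(y)\le\mu(z)$ and $z\notin E(N)$, contrary to (ii).

Next suppose that the cut inequality fails. Choose algebras $\cA_n$ and operators $x_n\in E(N)$ such that $\|[x_n,p]\|_E\le2^{-n}$ for all projections $p\in\cA_n$, while $\|z\|_E>n$ whenever $x_n-z$ commutes with $\cA_n$. Take isometries $v_n\in N$ with orthogonal ranges. The algebras $v_n\cA_nv_n^*$ generate a copy of $c_0$. By (\ref{e:binary}), the formula
\[
\delta\Big(\sum v_na_nv_n^*\Big)=\sum v_n[x_n,a_n]v_n^*
\]
defines a derivation from this copy into $E(N)$. If $z\in E(N)$ implements $\delta$, then $x_n-v_n^*zv_n$ commutes with $\cA_n$. So $\|z\|_E>n$ for all $n$, a contradiction.

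(iii) $\Rightarrow$ (i). Here $N$ may be any semifinite algebra. Let $\delta:A\to E(N)$ be a derivation. Adjoining the unit, with $\delta(1)=0$, we may assume that $1\in A$. By Lemma \ref{L:ring} and the Levi property, the function
\[
f(t)=\sup\{\mu_t(\delta(u))\mid u\in A\text{ unitary}\}
\]
is finite and tends to $0$. Theorem \ref{T:dom} gives an $x\in\cS_0$ that implements $\delta$ and satisfies $\mu_{108t}(x)\le1440(f+\varphi)(t)$. It therefore suffices to prove that $f\in E$.

Let $M=A''$ and $a\in M$. By Kaplansky's theorem, $a$ is the strong$^*$ limit of a bounded net in $A$. Since $x$ is a limit in measure of elements of $L_2(N)$, the corresponding commutators with $x$ converge in measure. So there is a bounded sequence $a_k\in A$ with $\delta(a_k)\to[x,a]$ in measure. Then
\[
\mu([x,a])\le\sup_n\inf_{k\ge n}\mu(\delta(a_k)),
\]
and the right side belongs to $E$ by the Levi property. By the closed graph theorem, $a\mapsto[x,a]$ is a bounded map from $M$ into $E(N)$.

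Let $\cA\subset M$ be a unital finite-dimensional abelian $C^*$-algebra. The average of $x-gxg$ over the symmetries $g\in\cA$ belongs to $E(N)$, and it has the same commutators with $\cA$ as $x$. Apply the cut inequality to this average and use (\ref{e:comm}). It follows that $\|f_{\cA}\|_E$ is bounded independently of $\cA$.

Now let $A_1,A_2\subset M$ be given by Theorem \ref{T:two}. Unitaries with finite spectrum are norm dense in the unitary group of $A_i$. By lower semicontinuity, $f_{A_i}$ is the supremum of the directed family of the functions $f_\cA$ with $\cA\subset A_i$. By right continuity it is the supremum of an increasing sequence of them. The Levi property gives $f_{A_i}\in E$. Hence $f_M\in E$, and $f\le f_M$.
\end{proof}

We turn to conditions on $E$ that give the cut inequality. Let $\cA$ be unital, finite-dimensional and abelian, let $G$ be its group of symmetries, and let $x\in E(N)$. Put
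\[
f=\max_{g\in G}\mu([x,g])\in E,\qquad \beta=\max_{g\in G}\|[x,g]\|_E .
\]
Apply Theorem \ref{T:dom} to $f+\varepsilon\varphi$ with $\varepsilon$ small. We obtain a $z$ such that
\begin{equation}\label{e:opt}
x-z\text{ commutes with }\cA\qquad\text{and}\qquad\|z\|_E\le C_0\|f\|_E,
\end{equation}
where $C_0$ depends only on $E$. Thus the cut inequality follows from the estimate
\begin{equation}\label{e:env}
\|f\|_E\le C\beta .
\end{equation}

\begin{corollary}\label{C:conv}
If $E$ is $r$-convex for some $r>0$, then $E(N)$ satisfies the cut inequality. Consequently all derivations from all $C^*$-subalgebras into $E(N)$ are inner, for every $N$, if and only if $E$ has the Levi property.
\end{corollary}
\begin{proof}
For $g,h\in G$ we have $h=(hg)g$, so $\mu_{2t}([x,h])\le\mu_t([x,hg])+\mu_t([x,g])$. Averaging over $g$ gives
\[
f(2t)^r\le\frac{2^{r+1}}{|G|}\sum_{g\in G}\mu_t([x,g])^r .
\]
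Now (\ref{e:env}) follows from $r$-convexity, and Theorem \ref{T:main} applies.
\end{proof}

For $r=1$ this is the theorem of \cite{HS}. The hypothesis also holds for the Lorentz spaces $L_{p,q}$ with $p<\infty$ and, by a theorem of Kalton \cite{Ka}, for every space with a lower $q$-estimate for some $q<\infty$. The next theorem assumes no convexity.

\begin{theorem}\label{T:scalar}
Let $E$ be a symmetric quasi-Banach function space with finite upper Boyd index. Then the following conditions are equivalent.
\begin{itemize}
\item[(i)] For every semifinite $N$, every derivation from a $C^*$-subalgebra of $N$ into $E(N)$ is inner.
\item[(i$'$)] The same holds for one $\mathrm{II}_\infty$ factor $N$.
\item[(ii)] $E$ has the Levi property, and there is a constant $C$ such that (\ref{e:scalar}) holds for all $n$ and all disjointly supported functions $u_{ij}\in E$, $1\le i\ne j\le n$. The maximum is taken over $J\subset\{1,\dots,n\}$.
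\end{itemize}
\end{theorem}
\begin{proof}
We write $u=\sum_{i\ne j}u_{ij}$ and $u_J=\sum_{i\in J,\,j\notin J}u_{ij}$. The implication (i) $\Rightarrow$ (i$'$) is immediate.

(i$'$) $\Rightarrow$ (ii). By Theorem \ref{T:main}, the Levi property and the cut inequality hold. Embed $L_\infty(0,\infty)\otimes M_n(\mathbb C)$ in $N$, preserving the trace. Let $x=\sum u_{ij}\otimes e_{ij}$, and let $\cA$ be spanned by the projections $p_J=\sum_{i\in J}1\otimes e_{ii}$. Then $\mu(p_Jxp_J^\perp)=\mu(u_J)$. So the operator $z$ of Definition \ref{D:cut} satisfies $\|z\|_E\le C\max_J\|u_J\|_E$.

On the other hand, $p_Jzp_J^\perp=p_Jxp_J^\perp$, so $d_\lambda(z)\ge d_\lambda(u_J)$ for every $J$. The average of $d_\lambda(u_J)$ over $J$ is $\frac14d_\lambda(u)$. Hence $\mu(u)\le D_4\mu(z)$, and (\ref{e:scalar}) follows.

(ii) $\Rightarrow$ (i). It is enough to prove (\ref{e:env}). Passing to real and imaginary parts, we may assume that $x=x^*$. Replacing $x$ by the real part of the operator $z$ in (\ref{e:opt}) changes no commutator with $\cA$. So we may also assume that $h=\mu(x)$ satisfies $\|h\|_E\le C\|f\|_E$, with $C$ depending only on $E$. Let $e_1,\dots,e_n$ be the minimal projections of $\cA$.

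\emph{Step 1: discarding irregular scales.} Let $K,L\ge1$. Call $t\in2^{\mathbb Z}$ \emph{regular} if
\[
f(t)>0,\qquad h(t/4)\le Kf(t),\qquad h(Lt)\le f(t)/16 .
\]
Put $u=\sum_{t\text{ regular}}f(t)\chi_{(t/2,t]}$, so that $u\le f$. For $s\in(t/2,t]$, whether or not $t$ is regular,
\[
f(2s)\le f(t)\le u(s)+K^{-1}h(s/4)+16h(Ls).
\]
Therefore $\|f\|_E\le C\big(\|u\|_E+(K^{-1}+\|D_{1/L}\|)\|f\|_E\big)$. Since the upper Boyd index is finite, we can fix $K$ and $L$, depending only on $E$, so that
\begin{equation}\label{e:reg}
\|f\|_E\le2C\|u\|_E .
\end{equation}

\emph{Step 2: a weighted graph for each regular scale.} Let $\psi$ be the odd continuous function that vanishes on $[0,\frac1{16}]$ and on $[2K,\infty)$, equals $s$ on $[\frac18,K]$, and is affine on the two remaining intervals of $[0,\infty)$. For regular $t$ put
\[
X=x/f(t),\qquad Y=\psi(X),\qquad Y_0=\sum_{i\ne j}e_iYe_j,\qquad q=\chi_{(1/16,\infty)}(|X|).
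\]
Regularity gives $\tau(q)\le Lt$ and $\mu_{t/4}(X-Y)\le\frac18$. The operator $X-Y+Y_0$ has the same commutators with $\cA$ as $X$. By (\ref{e:comm}),
\[
1\le2\mu_{t/2}(X-Y+Y_0)\le\tfrac14+2\mu_{t/4}(Y_0).
\]
Hence $\|Y_0\|_2^2\ge t/32$. Define a probability measure on the pairs $i\ne j$ by
\[
\nu_t(i,j)=\|e_iYe_j\|_2^2\big/\|Y_0\|_2^2 .
\]

Fix $J$, and let $p=\sum_{i\in J}e_i$ and $g=2p-1$. Put $\kappa(s)=(s+\sqrt{-1})^{-1}$. Since $\psi$ is Lipschitz with compact support, $|\psi(s)-\psi(s')|\le C_K|\kappa(s)-\kappa(s')|$ for all real $s,s'$. Apply the joint spectral theorem for left and right multiplication by $X$ to the vector $qg\in L_2(N)$. Using also $Y=qYq$, we obtain
\[
\|pYp^\perp\|_2\le\|[Y,g]\|_2\le2\|q[Y,g]\|_2\le2C_K\|q[\kappa(X),g]\|_2 .
\]
The operator $[\kappa(X),g]=-\kappa(X)[X,g]\kappa(X)$ has norm at most $2$, and its singular value function is at most $\mu([x,g])/f(t)$. Thus, for every $\theta>0$,
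\[
\|q[\kappa(X),g]\|_2^2\le\int_0^{Lt}\mu_s([\kappa(X),g])^2\,ds\le4\theta t+Lt\,\frac{\mu_{\theta t}([x,g])^2}{f(t)^2}.
\]
We conclude that, for a constant $C_1$ depending only on $E$,
\begin{equation}\label{e:cutweight}
\nu_t(J\times J^c)\le C_1\Big(\theta+\frac{\mu_{\theta t}([x,g])^2}{f(t)^2}\Big).
\end{equation}

\emph{Step 3: the scalar model.} For each regular $t$, divide $(t/2,t]$ into sets of measures $\nu_t(i,j)\,t/2$. Let $u_{ij}$ be the restriction of $u$ to the union of all the sets labelled $(i,j)$. Fix $J$ and $\theta$, and let $g$ be as above. Write $u_J=u'+u''$, where $u'$ is the part carried by the intervals with $\mu_{\theta t}([x,g])\ge\sqrt\theta f(t)$. Then $u'(s)\le\theta^{-1/2}\mu_{\theta s}([x,g])$ for all $s$.

By (\ref{e:cutweight}), the support of $u''$ fills at most the fraction $2C_1\theta$ of each interval $(t/2,t]$. Since $u''\le f(t)\le f$ on that interval, $\mu(u'')\le D_{2C_1\theta}f$. Now (\ref{e:reg}) and (\ref{e:scalar}) give
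\[
\|f\|_E\le C_2\big(\theta^{-1/2}\|D_{1/\theta}\|\,\beta+\|D_{2C_1\theta}\|\,\|f\|_E\big),
\]
where $C_2$ depends only on $E$. Choosing $\theta$ so small that $C_2\|D_{2C_1\theta}\|\le\frac12$ proves (\ref{e:env}).
\end{proof}

We do not know whether (\ref{e:scalar}) and the Levi property suffice when the upper Boyd index is infinite, or for sequence spaces. In those cases the criterion is the one in Theorem \ref{T:main}.

It remains to show that the cut inequality is a genuine restriction. The construction uses a covering submeasure, in the spirit of the pathological submeasures of Herer and Christensen \cite{HC} and of Kalton's lattice with no convexity \cite{Ka}. It rests on the fact that a large complete graph cannot be covered by a few cuts.

\begin{theorem}\label{T:ex}
There is a symmetric quasi-Banach function space $E$ with the Levi property and with $\|D_2y\|_E=\sqrt2\,\|y\|_E$ for all $y$, such that the ideal $I=E(B(H))$ is am-closed and some derivation from a von Neumann algebra isomorphic to $\ell^\infty$ into $I$ is not inner.
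\end{theorem}
\begin{proof}
Let $\Lambda=\{2,4,8,\dots\}$, and fix a bijection $k\mapsto\{i_k,j_k\}$ from $\Lambda$ onto the two-element subsets of $\mathbb N$. For $J\subset\mathbb N$, let $\Lambda_J$ be the set of $k\in\Lambda$ such that exactly one of $i_k,j_k$ lies in $J$. For finite $F\subset\mathbb Z$, let $\cov(F)$ be the least number of translates of sets $\Lambda_J$ needed to cover $F$. For infinite $F$, take the supremum over finite subsets. Then $\cov$ is monotone, subadditive, translation invariant and continuous along increasing unions.

We claim that $\cov(\Lambda)=\infty$. Suppose that $r$ translates cover the indices of all the pairs in $\{1,\dots,n\}$. A nontrivial translate of $\Lambda$ meets $\Lambda$ in at most one point. So after deleting at most $r$ vertices, any two of the remaining vertices are separated by one of at most $r$ sets $J$. Hence $n-r\le2^r$, which proves the claim.

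Define $E$ by the finiteness of
\[
\|y\|_E=\sup_{\lambda>0}\ \lambda\cov\{l\in\mathbb Z\mid2^{l/2}\mu_{2^l}(y)>\lambda\}.
\]
The properties of $\cov$ show that this is a symmetric quasi-norm and that $\|D_2y\|_E=\sqrt2\,\|y\|_E$. They also show that $\|y_n\|_E\uparrow\|y\|_E$ whenever $0\le y_n\uparrow y$. The last property gives both completeness and the Levi property. Moreover $\chi_{(0,1)}\in E\subset L_{2,\infty}$.

For positive nonincreasing $y\in E$ we have
\[
\frac1t\int_0^ty\le\sum_{j\ge1}2^{-j}D_{2^j}y(t),
\]
and the $j$-th term has quasi-norm $2^{-j/2}\|y\|_E$. So $I$ is stable under arithmetic means, and in particular it is am-closed.

Let $H=\bigoplus_{k\in\Lambda}\mathbb C^2\otimes\mathbb C^{2^k}$. Let $a\in\ell^\infty$ act on the $k$-th summand as $\operatorname{diag}(a_{i_k},a_{j_k})\otimes1$, and put
\[
T=\bigoplus_{k\in\Lambda}2^{-k/2}e_{12}\otimes1 .
\]
The nonzero singular numbers of $[T,\chi_J]$ are the numbers $2^{-k/2}$ with $k\in\Lambda_J$, each repeated $2^k$ times. Thus $2^{l/2}\mu_{2^l}([T,\chi_J])\le2^{-(k-l)/2}$, where $k$ is the least element of $\Lambda_J$ with $k\ge l$; the left side is $0$ if there is no such $k$. The set of $l$ for which the left side exceeds $\lambda$ is therefore empty for $\lambda\ge1$. For $\lambda<1$ it is covered by at most $1+2\log_2(1/\lambda)$ translates of $\Lambda_J$. Hence $\|[T,\chi_J]\|_E\le2$ for all $J$. By (\ref{e:binary}), $a\mapsto[T,a]$ maps $\ell^\infty$ into $I$.

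If $z$ implements this derivation, then $\chi_{\{i_k\}}z\chi_{\{j_k\}}=\chi_{\{i_k\}}T\chi_{\{j_k\}}$. This operator is $2^{-k/2}$ times a partial isometry of rank $2^k$. So $2^{(k-1)/2}\mu_{2^{k-1}}(z)>\frac12$ for every $k\in\Lambda$. It follows that $\|z\|_E\ge\frac12\cov(\Lambda)=\infty$, and $z\notin I$.
\end{proof}

By \cite[Theorem 4.5]{KW}, the ideal of Theorem \ref{T:ex} contains the main diagonals of all its elements, and yet it admits an outer derivation. The Schatten classes with $0<p<1$ are not am-closed, and yet all derivations into them are inner, by Corollary \ref{C:conv}. Thus, among quasi-Banach ideals with the Levi property, diagonal invariance is neither sufficient nor necessary for innerness, whereas the cut inequality is both.

\end{document}
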